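\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fJ}{\mathfrak{J}}
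\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\mt}{\emptyset}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\un}[1]{{\underline{#1}}}
\newcommand{\qand}{\quad\text{and}\quad}
\begin{document}

\title[Gauge-invariant ideals for compactly aligned product systems]{Gauge-invariant ideals for compactly aligned product systems over subsemigroups of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parametrise the gauge-invariant ideals of the Toeplitz-Nica-Pimsner algebra of every compactly aligned product system over $\bZ_+^d$ by $2^d$-tuples of ideals of the coefficient algebra. This removes the strong compact alignment hypothesis from the theorem of Dessi and Kakariadis. More generally, for a compactly aligned product system over any unital subsemigroup of a discrete group, we parametrise the induced ideals by families of ideals of the coefficient algebra indexed by right ideals of the semigroup. These are all the gauge-invariant ideals of the Fock algebra when the group is exact. We give intrinsic formulas for the quotient norms on the core and for the lattice operations.

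Over finitely aligned semigroups, compact alignment is equivalent to injectivity of the parametrisation for the skew product. Without it, a product system of Hilbert spaces over $\bZ_+^2$ can have arbitrarily many gauge-invariant ideals. As applications, vertex sets suffice for all finitely aligned higher-rank graphs, and finitely many ideals suffice over every finitely generated Artin monoid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Product systems}

A product system $X$ over a unital subsemigroup $P$ of a discrete group $G$ is a semigroup of C*-correspondences over a C*-algebra $A$. Its creation operators generate a $G$-graded C*-algebra. Crossed products, higher-rank graph algebras and semigroup C*-algebras arise as quotients that retain the grading, and a basic problem is to list all such quotients in terms of $A$ and $X$.

For $P=\bZ_+$ this was solved by Katsura \cite{Kat07}, using pairs of ideals of $A$. For other semigroups the usual framework is compact alignment. It was introduced by Fowler \cite{Fow02} for quasi-lattices and extended to right LCM semigroups by Kwa\'sniewski and Larsen \cite{KL19}. A version for finitely aligned semigroups has recently been used by Kakariadis and Paraskevas \cite{KP26} to study exactness and nuclearity. The smallest equivariant quotient containing $A$ is well understood \cite{CLSV11,DKKLL22,Seh19,SY10}.

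Less is known about the whole lattice of quotients. Dessi and Kakariadis \cite{DeK23} described it by $2^d$-tuples of ideals of $A$ when $P=\bZ_+^d$ and $X$ is \emph{strong} compactly aligned in the sense of Dor-On and Kakariadis \cite{DK21}. Independently, Bilich \cite{Bil23} treated the proper systems over $\bZ_+^d$, that is, those with left actions by compacts. Dessi \cite{Des26} has since shown that the two descriptions agree for proper systems. For finitely aligned higher-rank graphs, which need not give strong compactly aligned systems, Sims \cite{Sim06} found a parametrisation by a set of vertices together with a satiated collection of finite sets of paths. Clark and Pangalela \cite{CP18} reduced the paths to edges.

\subsection{Motivation}

The results of \cite{Bil23,Des26,DeK23} rely on the fact that a relation involving $a\in A$ can be written as an alternating sum of the compact operators by which $a$ acts. For a general compactly aligned system these operators need not be compact, even modulo the kernel of the representation (Example \ref{E:graphs}). Together with the form of the results in \cite{CP18,Sim06}, this suggests that ideals of $A$ carry too little information in general. The general problem is raised in the introduction of \cite{DeK23}, where the lack of a direct link with ideals of $A$ is named as the obstacle.

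We show that ideals of $A$ do suffice under compact alignment, over any semigroup. We never solve for the compact operators in a relation. We record only whether $a$ satisfies \emph{some} relation supported on a given right ideal of $P$, and we prove that these data determine the quotient norm on the core.

\subsection{Description of main results}

Let $(\pi,t)$ be the Fock representation of $X$ and put $K_p:=[t_p(X_p)t_p(X_p)^*]$. For an ideal $I$ of $A$ put $X_p^{-1}(I):=\{a\in A\mid\sca{X_p,aX_p}\subseteq I\}$, and let $[T]_I$ be the operator induced on $X_p/X_pI$ by $T\in\L(X_p)$.

We begin with $P=\bZ_+^d$. Its generators are denoted by $\un i$ for $i\in[d]:=\{1,\dots,d\}$, and $\un 1_D:=\sum_{i\in D}\un i$. We put
\[
\K_D:=\sum\{\iota_{\un n}^{\un 1_D}(\K(X_{\un n}))\mid \un 0\neq\un n\leq\un 1_D\}\subseteq\L(X_{\un 1_D}).
\]

\medskip\noindent
{\bf Theorem A.} \emph{(Theorem \ref{T:Zd}) Let $X$ be a compactly aligned product system over $\bZ_+^d$. The gauge-invariant ideals of $\NT_X$ form a lattice isomorphic to that of the tuples $\{L_F\}_{F\subseteq[d]}$ of ideals of $A$ such that:
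\begin{enumerate}
\item $L_F=L_{F\cup\{i\}}\cap X_{\un i}^{-1}(L_F)$ whenever $i\notin F$;
\item $[\phi_{\un 1_D}(L_{F\cup D})]_{L_F}\subseteq[\K_D]_{L_F}$ whenever $D\neq\mt$ and $D\cap F=\mt$.
\end{enumerate}}
\medskip

Condition (i) is Bilich's equation, and (ii) is automatic for proper systems. Theorem A contains the parametrisations of \cite{Bil23,DeK23,Kat07}, with no limit or maximality condition on the tuples.

For an arbitrary $P\subseteq G$ we call $X$ \emph{compactly aligned} if
\[
K_pK_q\subseteq\ca(K_r\mid r\in pP\cap qP)\quad\text{for all }p,q\in P.
\]
This is the usual notion when $P$ is right LCM. It holds for every proper system when $P$ is finitely aligned. Tuples are now replaced by \emph{NT-families} $\{L_S\}$ of ideals of $A$, indexed by right ideals $S$ of $P$ (Definition \ref{D:fam}). They satisfy
\[
L_P=A\qand L_S=L_{S\cup pP}\cap X_p^{-1}(L_{p^{-1}S}),
\]
a continuity condition that is automatic when $P$ is finitely aligned, and a compactness condition that is automatic when $X$ is proper. An ideal is \emph{induced} if it is generated by elements of the core.

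\medskip\noindent
{\bf Theorem B.} \emph{(Theorem \ref{T:main}, Proposition \ref{P:lattice}) Let $P$ be a unital subsemigroup of a discrete group $G$ and let $X$ be a compactly aligned product system over $P$. Then
\[
\fJ\mapsto\{\pi^{-1}(\fJ+\ca(K_r\mid r\in S))\}_S
\]
is a lattice isomorphism from the induced ideals of $\NT_X$, or of the Fock algebra $\T_\la(X)$, onto the NT-families of $X$. Meets and joins are given by formulas that involve only $A$ and $X$. The induced ideals are all the gauge-invariant ideals of $\T_\la(X)$ if $G$ is exact, and of $\NT_X$ if $G$ is amenable.}
\medskip

The index set can often be taken finite. This is so for every finitely generated Artin monoid (Corollary \ref{C:artin}). For every finitely aligned $k$-graph we obtain a parametrisation by $2^k$ sets of vertices (Corollary \ref{C:graph}). We also give a Gauge-Invariant Uniqueness Theorem and compute the family of the boundary quotient.

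It is natural to ask whether compact alignment can be removed as well. It cannot. Call a product system \emph{separating} if distinct induced ideals have distinct families.

\medskip\noindent
{\bf Theorem C.} \emph{(Theorems \ref{T:converse} and \ref{T:many})
\begin{enumerate}
\item A product system over a finitely aligned semigroup is compactly aligned if and only if its skew product by $G$ is separating.
\item The semigroup $P$ is finitely aligned if and only if every proper product system over $P$ is separating.
\item For every infinite cardinal $\kappa$ there is a product system over $\bZ_+^2$ with $A=\bC$ whose Fock algebra has at least $2^\kappa$ gauge-invariant ideals.
\end{enumerate}}
\medskip

By (iii), no parametrisation by ideals of $A$, with an index set depending only on $P$, covers all product systems. We do not know whether (i) holds without finite alignment of $P$.

Several ingredients have precedents. The domains of words are Li's constructible ideals \cite{Li12}. The use of directed subsets of $P$ goes back to Nica \cite{Nic92}. The seminorms that turn a family into an ideal are modelled on the covariance conditions of Sims and Yeend \cite{SY10} and of Sehnem \cite{Seh19}. Lemma \ref{L:unit} is an analogue of the passage from paths to edges in \cite[Appendix C]{RSY04}.

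\subsection{Contents of sections}

Section \ref{S:ps} describes the core of a compactly aligned system. Section \ref{S:fam} introduces NT-families, and Section \ref{S:param} proves the parametrisation. Section \ref{S:app} contains the applications, and Section \ref{S:sharp} shows that the hypotheses are needed.

\section{Product systems and their cores}\label{S:ps}

\subsection{Notation}

Ideals of C*-algebras are closed and two-sided, and $[Z]$ is the closed linear span of $Z$. We use three standard facts without comment. Two C*-seminorms on a C*-algebra with the same kernel are equal. Intersection with an ideal distributes over closed sums of ideals. If $C$ is a C*-subalgebra and $(I_\la)$ is an increasing net of ideals, then $C\cap[\bigcup I_\la]=[\bigcup(C\cap I_\la)]$.

Let $Y$ be a Hilbert $A$-module and let $I\subseteq A$ be an ideal. By \cite[Lemmas 1.5 and 1.6]{Kat07}, the quotient $Y/YI$ is a Hilbert $A/I$-module, and $T\mapsto[T]_I$ is a $*$-homomorphism $\L(Y)\to\L(Y/YI)$ that maps $\K(Y)$ onto $\K(Y/YI)$. We write
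\begin{equation}\label{eq:normI}
\|T\|_I:=\|[T]_I\|=\sup\{\|\sca{\xi,T\eta}+I\|\mid\xi,\eta\in Y,\ \|\xi\|,\|\eta\|\leq1\}.
\end{equation}

Throughout, $P$ is a subsemigroup of a discrete group $G$ containing the identity $e$. We write $p\leq r$ if $r\in pP$. A \emph{right ideal} is a possibly empty set $S\subseteq P$ with $SP\subseteq S$. We put $p^{-1}S:=\{r\in P\mid pr\in S\}$. Thus $q^{-1}(p^{-1}S)=(pq)^{-1}S$, and $p^{-1}S=P$ exactly when $p\in S$. The semigroup is \emph{finitely aligned} if every $pP\cap qP$ is a finite union of principal right ideals. It is \emph{right LCM} if every $pP\cap qP$ is empty or principal.

\subsection{Product systems}

We use the conventions of \cite{DeK23}. A \emph{product system} over $P$ with coefficients in $A$ is a family $\{X_p\}_{p\in P}$ of C*-correspondences over $A$, with $X_e=A$ and associative multiplication maps $X_p\otimes_AX_q\to X_{pq}$. These are the module actions if $p$ or $q$ is $e$, and they are unitary if $p\neq e$. The left actions $\phi_p$ may be degenerate. They are non-degenerate if $P$ has an invertible element $u\neq e$, since then $X_q=[X_uX_{u^{-1}}X_q]$. We call $X$ \emph{proper} if $\phi_p(A)\subseteq\K(X_p)$ for all $p$.

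For $e\neq p\leq r$, the $*$-homomorphism $\iota_p^r\colon\L(X_p)\to\L(X_r)$ is given by $\iota_p^r(T)(\xi\eta)=(T\xi)\eta$. We put $\iota_e^r:=\phi_r$ on $A=\K(X_e)$. The identity $\sca{\xi\eta,a\xi'\eta'}=\sca{\eta,\sca{\xi,a\xi'}\eta'}$ gives
\begin{equation}\label{eq:comp}
X_p^{-1}(X_q^{-1}(I))=X_{pq}^{-1}(I).
\end{equation}

The Fock representation acts on $\F X:=\bigoplus_rX_r$ by $t_p(\xi)\eta=\xi\eta$, and $\pi:=t_e$ is injective. It generates the \emph{Fock algebra} $\T=\T_\la(X)$. Let $\psi_p\colon\K(X_p)\to\T$ be the $*$-homomorphism with $\psi_p(\Theta_{\xi,\eta})=t_p(\xi)t_p(\eta)^*$. Its image is $K_p$. We have
\begin{equation}\label{eq:absorb}
K_r\subseteq[K_pK_r]\quad\text{if $p\leq r$, provided that $p\neq e$ or $X$ is non-degenerate.}
\end{equation}

A \emph{word} is an expression $w=w_n\cdots w_1$ in which each $w_j$ is some $t_p(\xi)$, of degree $p$, or some $t_p(\xi)^*$, of degree $p^{-1}$. Let $g_j\in G$ be the product of the degrees of $w_j,\dots,w_1$. The \emph{degree} of $w$ is $g_n$, and $w$ is \emph{neutral} if $g_n=e$. The \emph{domain} of $w$ is the right ideal
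\[
\dom w:=\{r\in P\mid g_jr\in P\text{ for all }j\}.
\]
For neutral words $w,w'$ we have $\dom w^*=\dom w$ and
\begin{equation}\label{eq:dom}
\begin{aligned}
\dom(ww')&=\dom w\cap\dom w',&\dom(t_p(\xi)t_p(\eta)^*)&=pP,\\
\dom(t_p(\xi)wt_p(\eta)^*)&=p\dom w,&\dom(t_p(\xi)^*wt_p(\eta))&=p^{-1}\dom w.
\end{aligned}
\end{equation}

\begin{lemma}\label{L:word}
Let $w$ be a word of degree $g$ and let $\xi\in X_r$. If $r\notin\dom w$, then $w\xi=0$. If $r\in\dom w$, then $w\xi\in X_{gr}$ and $wt_r(\xi)=t_{gr}(w\xi)$. In particular, if $w$ is neutral and $r\in\dom w$, then $wK_r$ and $K_rw$ are contained in $K_r$.
\end{lemma}

\begin{proof}
By induction it suffices to treat one letter. The only case to check is $w=t_p(\eta)^*$ with $p\neq e$ and $r=pq$. Then $X_r=[X_pX_q]$, and $t_p(\eta)^*t_r(\zeta\zeta')=t_q(\sca{\eta,\zeta}\zeta')$ for $\zeta\in X_p$ and $\zeta'\in X_q$. For the last claim apply the result to $w$ and $w^*$.
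\end{proof}

Let $\T_g$ be the closed span of the words of degree $g$, and call $B:=\T_e$ the \emph{core}. Every $b\in B$ is diagonal on $\F X$, and we write $b_r\in\L(X_r)$ for its entries. Thus $\psi_p(k)_r=\iota_p^r(k)$ if $p\leq r$, and $\psi_p(k)_r=0$ otherwise. For a right ideal $S$ and a finite set $D\subseteq P$ put
\[
B_S:=\ca(K_r\mid r\in S)\qand C_D:=\ca(K_s\mid s\in D),
\]
with $B_\mt=C_\mt=\{0\}$. If $b\in B_S$, then $b_r=0$ for $r\notin S$.

\subsection{Compact alignment}

\begin{definition}
A product system $X$ over $P$ is \emph{compactly aligned} if $K_pK_q\subseteq B_{pP\cap qP}$ for all $p,q\in P$.
\end{definition}

The inclusion is automatic if $p$ or $q$ is $e$. The next result compares this definition with Fowler's; see also \cite{KP26}.

\begin{proposition}\label{P:fa}
Let $X$ be a product system over a finitely aligned semigroup $P$. For $p,q\neq e$ write $pP\cap qP=r_1P\cup\dots\cup r_nP$, where $r_i\not\leq r_j$ for $i\neq j$. The following are equivalent:
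\begin{enumerate}
\item $X$ is compactly aligned;
\item $K_pK_q$ lies in the ideal of $B$ generated by $B_{pP\cap qP}$, for all $p,q\neq e$;
\item $\iota_p^{r_j}(\K(X_p))\iota_q^{r_j}(\K(X_q))\subseteq\K(X_{r_j})$ for all $p,q\neq e$ and all $j$.
\end{enumerate}
Hence the definition is the usual one for right LCM semigroups, and every proper product system over $P$ is compactly aligned.
\end{proposition}

\begin{proof}
Put $S=pP\cap qP$. If some $r_j$ is $e$, then $p$ is invertible and $X$ is non-degenerate. So in all cases $X_{r_jr}=[X_{r_j}X_r]$, and \eqref{eq:absorb} applies to each $r_j$.

Clearly (i) implies (ii). By \eqref{eq:absorb}, the ideal in (ii) is generated by $K_{r_1},\dots,K_{r_n}$. Their entries at $r_j$ are compact or zero, so (ii) implies (iii).

Assume (iii). Let $Q_j$ be the projection onto $\bigoplus_{r\geq r_j}X_r$, which commutes with $B$. The elements $c\in B$ that satisfy $c\prod_j(1-Q_j)=0$ and $cQ_j\in K_{r_j}$ for all $j$ form a C*-algebra $C$. If $c\in K_pK_q$, then $cQ_j=\psi_{r_j}(c_{r_j})$, and so $c\in C$. Each $c\in C$ is a linear combination of terms $cQ_{j_1}\cdots Q_{j_m}$ with $m\geq1$. Factorise $c=c^{(1)}\cdots c^{(m)}$ in $C$. Such a term then equals $\prod_i(c^{(i)}Q_{j_i})$, which lies in $B_S$. This proves (i).

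A proper system satisfies (iii) by \cite[Proposition 4.7]{Lan95}.
\end{proof}

\begin{proposition}\label{P:core}
Let $X$ be compactly aligned and let $S,T$ be right ideals. Then $B_S$ is the closed span of the neutral words with domain contained in $S$. Consequently $B_P=B$, each $B_S$ is an ideal of $B$, and
\begin{gather*}
B_S\cap B_T=B_{S\cap T},\qquad B_S+B_T=B_{S\cup T},\\
t_p(X_p)B_St_p(X_p)^*\subseteq B_{pS},\qquad t_p(X_p)^*B_St_p(X_p)\subseteq B_{p^{-1}S}.
\end{gather*}
\end{proposition}

\begin{proof}
Put $\R_S:=[t_r(X_r)\T\mid r\in S]=[B_S\T]$, so that $\R_P=\T$. Clearly $t_p(X_p)\R_S\subseteq\R_{pS}$. By compact alignment,
\[
t_p(X_p)^*t_q(X_q)\subseteq[t_p(X_p)^*K_pK_qt_q(X_q)]\subseteq[t_p(X_p)^*\R_{pP\cap qP}]\subseteq\R_{p^{-1}(qP)}.
\]
Hence $t_p(X_p)^*\R_S\subseteq\R_{p^{-1}S}$. By induction on the length, a word $w$ of degree $g$ satisfies $w\T\subseteq\R_{g\dom w}$.

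Let $w$ be neutral. Then $w\in[B_{\dom w}\T]$, so $w=\lim u_\la w$ for an approximate unit $(u_\la)$ of $B_{\dom w}$. Lemma \ref{L:word} gives $u_\la w\in B_{\dom w}$, and therefore $w\in B_{\dom w}$. Conversely, by \eqref{eq:dom}, $B_S$ is spanned by neutral words with domain in $S$.

The remaining claims follow from \eqref{eq:dom}. Here we use that $B_S\cap B_T=[B_SB_T]$, and that $B_S+B_T$ is a C*-algebra containing the generators of $B_{S\cup T}$.
\end{proof}

\begin{lemma}\label{L:unit}
Let $X$ be compactly aligned and let $D\subseteq P\setminus\{e\}$ be finite. An approximate unit of $C_D$ is an approximate unit of $B_{DP}$. Moreover $\pi^{-1}(J+B_{DP})=\pi^{-1}(J+C_D)$ for every ideal $J$ of $B$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:absorb}. Let $(u_\la)$ be such an approximate unit and let $\pi(a)\in J+B_{DP}$. Then $\pi(a)u_\la\to\pi(a)$ modulo $J$. Since $\pi(a)u_\la\in C_D$ and $J+C_D$ is closed, we get $\pi(a)\in J+C_D$.
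\end{proof}

\subsection{Induced and gauge-invariant ideals}\label{Ss:ind}

Compression to the diagonal of $\F X$ is a faithful conditional expectation of $\T$ onto $B$ that vanishes on $\T_g$ for $g\neq e$. Hence $\T$ is the reduced C*-algebra of the Fell bundle $\{\T_g\}_{g\in G}$. We write $\NT_X$ for the full C*-algebra of this bundle, and regard each $\T_g$ as a subspace of both algebras. The two algebras coincide when $G$ is amenable \cite{Exe17}. If $P$ is right LCM and $X$ is compactly aligned, then $\NT_X$ is the universal C*-algebra for Nica-covariant representations \cite[Proposition 4.3]{DKKLL22}.

An ideal $J$ of $B$ is \emph{invariant} if
\[
t_p(X_p)Jt_p(X_p)^*\subseteq J\qand t_p(X_p)^*Jt_p(X_p)\subseteq J\quad\text{for all }p\in P.
\]
In this case $wJw^*\subseteq J$ for every word $w$. If $w,w'$ have the same degree and $b\in wJw'^*$, then $bb^*\in wJw^*$, and so $b\in J$. Thus $\T_gJ\T_g^*\subseteq J$ for all $g$. Applying the conditional expectation, we see that the ideal $\sca{J}$ generated by $J$ in either algebra satisfies $\sca J\cap B=J$. Conversely, every ideal of either algebra meets $B$ in an invariant ideal. Hence $J\mapsto\sca J$ is an order isomorphism from the invariant ideals onto the induced ideals.

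An ideal is \emph{gauge-invariant} if it is preserved by the Fourier projections onto the spaces $\T_g$. For abelian $G$ this is invariance under the dual action. Induced ideals are gauge-invariant. We use the following converse of Exel (see \cite{Exe02} and \cite[Chapter 23]{Exe17}): in the reduced C*-algebra of a Fell bundle over an exact group, every gauge-invariant ideal is induced. Some restriction is needed here. If $P=G$ is non-amenable and $X_p=\bC$, then the kernel of $\ca(G)\to\ca_\la(G)$ is gauge-invariant but not induced.

\section{NT-families}\label{S:fam}

In this section and the next, $X$ is a compactly aligned product system over $P$ with coefficients in $A$.

\subsection{Index sets and windows}

A set $\Ga\subseteq P$ is \emph{admissible} if it contains $e$, generates $P$ as a semigroup, and has the following property: for $s,s'\in\Ga$, the right ideal $s^{-1}(s'P)$ is generated by a subset of $\Ga$. The set $\Ga=P$ is always admissible.

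Fix an admissible set $\Ga$. Let $\S$ be the collection of finite, possibly empty, unions of right ideals $p^{-1}(sP)$ with $p\in P$ and $s\in\Ga$. It contains $FP$ for every finite $F\subseteq\Ga$, and it is closed under $S\mapsto p^{-1}S$. By induction on the length of $p$, every $S\in\S$ satisfies $S=(S\cap\Ga)P$. If $P$ is finitely aligned, then $\S=\{FP\mid F\subseteq\Ga\text{ finite}\}$.

For a finite set $\E$ of right ideals and $r\in P$, put
\[
\E(r):=\bigcup\{r^{-1}R\mid R\in\E,\ r\notin R\}.
\]
Thus $\E(r)$ consists of the ways of extending $r$ so as to enter a new member of $\E$. We call $\E$ a \emph{window} if $\E(r)\in\S$ for all $r\in P$.

\begin{lemma}\label{L:window}
Finite subsets of $\S$ and finite unions of windows are windows. If $\E$ is a window, $p\in P$ and $s\in\Ga$, then
\[
p^{-1}\E:=\{p^{-1}R\mid R\in\E\}\qand\E^s:=\{sP\}\cup\{sR\mid R\in\E\}
\]
are windows, with $(p^{-1}\E)(r)=\E(pr)$ and $\E^s(sr)=\E(r)$ for all $r\in P$. Every principal right ideal belongs to a window.
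\end{lemma}

\begin{proof}
The first claim and the two formulas follow from the definitions. For $r\notin sP$ we have $\E^s(r)=r^{-1}(sP)\in\S$, so $\E^s$ is a window. Finally, if $pP\in\E$ then $spP\in\E^s$, and $\Ga$ generates $P$.
\end{proof}

\subsection{T-families and NT-families}

\begin{definition}\label{D:fam}
A \emph{T-family} of $X$ is a family $L=\{L_S\}_{S\in\S}$ of ideals of $A$ such that:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $L_P=A$, and $L_S=L_{S\cup sP}\cap X_s^{-1}(L_{s^{-1}S})$ for all $S\in\S$ and $s\in\Ga$;
\item $L_S=[L_{FP}\mid F\subseteq S\cap\Ga\text{ finite}]$ for all $S\in\S$.
\end{enumerate}
Let $F\subseteq\Ga\setminus\{e\}$ be finite. An element $a\in A$ is \emph{$F$-compact modulo $L$} if for every $\mt\neq D\subseteq F$ there is $c\in C_D$ such that
\begin{equation}\label{eq:compact}
\|\phi_r(a)-c_r\|_{L_{r^{-1}((F\setminus D)P)}}=0\quad\text{for all }r\in\bigcap_{s\in D}sP.
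\end{equation}
An \emph{NT-family} is a T-family that also satisfies:
\begin{enumerate}[label=\textup{(T\arabic*)},start=3]
\item every element of $L_{FP}$ is $F$-compact modulo $L$, for all finite $F\subseteq\Ga\setminus\{e\}$.
\end{enumerate}
Families are ordered by entrywise inclusion.
\end{definition}

If $P$ is finitely aligned, then (T1) implies (T2), because every $S\in\S$ is of the form $FP$. If $X$ is proper, then (T3) is automatic: take $c=\psi_s(\phi_s(a))$ for any $s\in D$.

\begin{lemma}\label{L:glue}
Let $L$ be a T-family and let $S,T\in\S$.
\begin{enumerate}
\item If $S\subseteq T$, then $L_S\subseteq L_T$. Moreover $L_S\subseteq X_r^{-1}(L_{r^{-1}S})$ for all $r\in P$.
\item $L_T\cap\bigcap_{q\in T}X_q^{-1}(L_{q^{-1}S})\subseteq L_S$.
\item If $\E$ is a window containing $S$, then $L_S=\bigcap_{r\notin S}X_r^{-1}(L_{\E(r)})$. Hence
\[
\|a+L_S\|=\sup_{r\notin S}\|\phi_r(a)\|_{L_{\E(r)}}\quad\text{for all }a\in A.
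\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from (T2). The second follows from (T1) and \eqref{eq:comp}, by writing $r$ as a product of elements of $\Ga$.

(ii) Put $I=\bigcap_{q\in T}X_q^{-1}(L_{q^{-1}S})$. If $s\in T\cap\Ga$ and $S\subseteq S'\in\S$, then (i) and (T1) give $L_{S'\cup sP}\cap I\subseteq L_{S'}$. For a finite set $F\subseteq T\cap\Ga$ we remove its elements one at a time and obtain $L_{FP}\cap I\subseteq L_{S\cup FP}\cap I\subseteq L_S$. Now apply (T2) to $T$.

(iii) For $r\notin S$ we have $r^{-1}S\subseteq\E(r)$, so one inclusion follows from (i). Conversely, let $a$ belong to the intersection. We show that $a\in X_r^{-1}(L_{r^{-1}S})$ for all $r\in P$, by induction on the number $n(r)$ of members of $\E$ that do not contain $r$.

If $r\in S$, and in particular if $n(r)=0$, then $L_{r^{-1}S}=A$ and there is nothing to prove. Let $r\notin S$. For $q\in\E(r)$ we have $n(rq)<n(r)$. The inductive hypothesis and \eqref{eq:comp} therefore give
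\[
\sca{X_r,aX_r}\subseteq L_{\E(r)}\cap\bigcap_{q\in\E(r)}X_q^{-1}(L_{q^{-1}(r^{-1}S)}).
\]
By (ii), the right hand side lies in $L_{r^{-1}S}$. This completes the induction, and $r=e$ gives $a\in L_S$. The two sides of the norm formula are C*-seminorms on $A$ with the same kernel.
\end{proof}

For finitely aligned semigroups, \eqref{eq:compact} amounts to finitely many separate conditions.

\begin{lemma}\label{L:local}
Let $P$ be finitely aligned and let $L$ be a T-family. Fix $a$, $F$ and $D$ as in Definition \ref{D:fam}. Write $\bigcap_{s\in D}sP=r_1P\cup\dots\cup r_nP$ and $I_j=L_{r_j^{-1}((F\setminus D)P)}$. Then \eqref{eq:compact} holds for some $c\in C_D$ if and only if
\[
[\phi_{r_j}(a)]_{I_j}\in\big[\ca(\iota_s^{r_j}(\K(X_s))\mid s\in D)\big]_{I_j}\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, consider the $*$-homomorphism $\rho(b)=\bigoplus_j[b_{r_j}]_{I_j}$ on $B$ and an approximate unit $(u_\la)$ of $C_D$. The hypothesis gives $\rho(\pi(a)u_\la)\to\rho(\pi(a))$. Hence $\rho(\pi(a))=\rho(c)$ for some $c\in C_D$, and \eqref{eq:compact} holds at each $r_j$. Let $r=r_jq$. As in Proposition \ref{P:fa} we have $X_r=[X_{r_j}X_q]$. For $\xi,\xi'\in X_{r_j}$ and $\zeta,\zeta'\in X_q$, Lemma \ref{L:word} gives
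\begin{equation}\label{eq:propagate}
\sca{\xi\zeta,(\phi_r(a)-c_r)\xi'\zeta'}=\big\langle\zeta,\sca{\xi,(\phi_{r_j}(a)-c_{r_j})\xi'}\zeta'\big\rangle\in\sca{X_q,I_jX_q}.
\end{equation}
By Lemma \ref{L:glue}(i), this lies in $L_{r^{-1}((F\setminus D)P)}$.
\end{proof}

\subsection{The family of an invariant ideal}

For an invariant ideal $J$ of $B$, put
\[
L^J_S:=\pi^{-1}(J+B_S)\quad\text{for }S\in\S.
\]

\begin{proposition}\label{P:LJ}
If $J$ is an invariant ideal of $B$, then $L^J$ is an NT-family.
\end{proposition}

\begin{proof}
Write $L=L^J$. Invariance and Proposition \ref{P:core} give
\begin{equation}\label{eq:shift}
t_r(X_r)^*(J+B_S)t_r(X_r)\subseteq J+B_{r^{-1}S}\qand t_r(X_r)(J+B_S)t_r(X_r)^*\subseteq J+B_{rS}.
\end{equation}

We have $L_P=A$, and the first inclusion shows that $L_S\subseteq L_{S\cup sP}\cap X_s^{-1}(L_{s^{-1}S})$. The reverse inclusion is trivial for $s=e$. Let $s\neq e$ and let $a$ belong to the right hand side. Then
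\[
K_s\pi(a)K_s\subseteq[t_s(X_s)(J+B_{s^{-1}S})t_s(X_s)^*]\subseteq J+B_S.
\]
Let $(u_\la)$ be an approximate unit of $K_s$. Since $\pi(a)\in J+B_S+B_{sP}$, Lemma \ref{L:unit} gives $u_\la\pi(a)u_\la\to\pi(a)$ modulo $J+B_S$. Hence $a\in L_S$, which proves (T1).

Condition (T2) holds because $J+B_S$ is the closure of the increasing union of the ideals $J+B_{FP}$, for finite $F\subseteq S\cap\Ga$.

For (T3), let $a\in L_{FP}$ and $\mt\neq D\subseteq F$, and put $S=(F\setminus D)P$. Lemma \ref{L:unit}, applied to the ideal $J+B_S$, gives $c\in C_D$ with $\pi(a)-c\in J+B_S$. Let $r\in\bigcap_{s\in D}sP$ and $\xi,\eta\in X_r$. By Lemma \ref{L:word} and \eqref{eq:shift},
\[
\pi(\sca{\xi,(\phi_r(a)-c_r)\eta})=t_r(\xi)^*(\pi(a)-c)t_r(\eta)\in J+B_{r^{-1}S}.
\]
This is \eqref{eq:compact}.
\end{proof}

\subsection{The ideal of a T-family}

For a T-family $L$, a window $\E$ and $b\in B$, put
\[
\|b\|_{L,\E}:=\sup_{r\in P}\|b_r\|_{L_{\E(r)}}\qand\|b\|_L:=\inf_\E\|b\|_{L,\E}.
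\]
Each $\|\cdot\|_{L,\E}$ is a C*-seminorm, and it decreases as $\E$ grows. The windows form a directed set, so $\|\cdot\|_L$ is a C*-seminorm as well. We denote its kernel by $J^L$. Note that $L\subseteq L'$ implies $J^L\subseteq J^{L'}$.

\begin{proposition}\label{P:JL}
Let $L$ be a T-family. Then $J^L$ is an invariant ideal of $B$, and $L^{J^L}\subseteq L$. For finite $F\subseteq\Ga\setminus\{e\}$ we have
\[
L^{J^L}_{FP}=\{a\in L_{FP}\mid a\text{ is $F$-compact modulo }L\}.
\]
In particular, $L^{J^L}=L$ if $L$ is an NT-family.
\end{proposition}

\begin{proof}
Let $b\in B$, $s\in\Ga$, and let $\xi,\eta\in X_s$ have norm at most $1$. The entry of $t_s(\xi)^*bt_s(\eta)$ at $r$ has coefficients $\sca{\xi\zeta,b_{sr}(\eta\zeta')}$. The entry of $t_s(\xi)bt_s(\eta)^*$ vanishes outside $sP$, and at $sr$ it has coefficients $\sca{t_s(\xi)^*\zeta,b_rt_s(\eta)^*\zeta'}$. By \eqref{eq:normI} and Lemma \ref{L:window},
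\[
\|t_s(\xi)^*bt_s(\eta)\|_{L,s^{-1}\E}\leq\|b\|_{L,\E}\qand\|t_s(\xi)bt_s(\eta)^*\|_{L,\E^s}\leq\|b\|_{L,\E}.
\]
Since $\Ga$ generates $P$, the ideal $J^L$ is invariant.

Next let $\pi(a)=b+c$ with $b\in J^L$ and $c\in B_S$. Then $\phi_r(a)=b_r$ for $r\notin S$. By Lemma \ref{L:glue}(iii), $\|a+L_S\|\leq\|b\|_{L,\E}$ for every window $\E$ containing $S$. Hence $a\in L_S$, and so $L^{J^L}\subseteq L$.

By Proposition \ref{P:LJ}, every element of $L^{J^L}_{FP}$ is $F$-compact modulo $L^{J^L}$, and hence modulo the larger family $L$. Conversely, let $a\in L_{FP}$ be $F$-compact modulo $L$. Choose $c^D\in C_D$ as in \eqref{eq:compact} for each $\mt\neq D\subseteq F$, and put $c^\mt=0$. Consider the window $\E=\{sP\mid s\in F\}$. Given $r\in P$, let $D=\{s\in F\mid s\leq r\}$. Then $\E(r)=r^{-1}((F\setminus D)P)$ and
\[
[\phi_r(a)]_{L_{\E(r)}}=[c^D_r]_{L_{\E(r)}}.
\]
For $D\neq\mt$ this is \eqref{eq:compact}, and for $D=\mt$ it follows from Lemma \ref{L:glue}(i). So an approximate unit $(u_\la)$ of $C_F$ satisfies
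\[
\|\pi(a)-\pi(a)u_\la\|_{L}\leq\|\pi(a)-\pi(a)u_\la\|_{L,\E}\leq\max_{D\subseteq F}\|c^D-c^Du_\la\|\to0.
\]
Thus $\pi(a)\in J^L+C_F$, which proves the displayed formula. The last claim follows because both families satisfy (T2).
\end{proof}

\section{NT-families and gauge-invariant ideals}\label{S:param}

\subsection{The parametrisation}

It remains to recover an invariant ideal from its family. We do so by computing the quotient norm.

\begin{theorem}\label{T:norm}
Let $J$ be an invariant ideal of $B$, let $L=L^J$, and let $\E$ be a window. Then
\[
\|b+J\|=\sup_{r\in P}\|b_r\|_{L_{\E(r)}}\quad\text{for all }b\in\ca(K_p\mid pP\in\E).
\]
\end{theorem}

\begin{proof}
We first claim that, for such $b$ and all $\xi,\eta\in X_r$,
\begin{equation}\label{eq:key}
t_r(\xi)^*bt_r(\eta)-\pi(\sca{\xi,b_r\eta})\in B_{\E(r)}.
\end{equation}
We may assume that $b$ is a neutral word whose domain is an intersection of members of $\E$. If $r\in\dom b$, the difference is zero by Lemma \ref{L:word}. Otherwise $b_r=0$ and $b\in B_R$ for some $R\in\E$ with $r\notin R$. The difference then lies in $B_{r^{-1}R}$, which proves the claim.

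If $b\in J$, then \eqref{eq:key} gives $\sca{X_r,b_rX_r}\subseteq L_{\E(r)}$ for all $r$, so the supremum vanishes. Both sides of the formula are C*-seminorms, so it suffices to prove the converse.

Suppose that the supremum vanishes. By \eqref{eq:key} and \eqref{eq:shift},
\begin{equation}\label{eq:corner}
K_rbK_r\subseteq J+B_{r\E(r)}\quad\text{for all }r\in P.
\end{equation}
Let $\sigma$ be an irreducible representation of $B$ that vanishes on $J$. We must show that $\sigma(b)=0$. Let $T$ be the intersection of $P$ and of those $R\in\E$ with $\sigma(B_R)\neq\{0\}$. Since $\ker\sigma$ is prime, Proposition \ref{P:core} gives $\sigma(B_T)\neq\{0\}$.

There is $r\in T$ such that $\sigma(K_r)$ acts non-degenerately. Indeed, if $\sigma(K_r)\neq\{0\}$ for some $r\in T\setminus\{e\}$, then $\sigma$ is non-degenerate on the ideal $B_{rP}$, and hence on $K_r$ by Lemma \ref{L:unit}. If there is no such $r$, then $e\in T$, so $T=P$ and $\sigma(B)=\sigma(K_e)$. In that case we take $r=e$.

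If $R\in\E$ and $r\notin R$, then $\sigma(B_R)=\{0\}$ by the definition of $T$. The right ideal $r\E(r)$ is contained in the union of these $R$, so $\sigma$ vanishes on $B_{r\E(r)}$. Now \eqref{eq:corner} gives $\sigma(K_r)\sigma(b)\sigma(K_r)=\{0\}$, and therefore $\sigma(b)=0$.
\end{proof}

\begin{theorem}\label{T:main}
Let $P$ be a unital subsemigroup of a discrete group $G$, let $\Ga\subseteq P$ be admissible, and let $X$ be a compactly aligned product system over $P$. Then $J\mapsto L^J$ and $L\mapsto J^L$ are mutually inverse order isomorphisms between the invariant ideals of $B$ and the NT-families of $X$. Consequently, $L\mapsto\sca{J^L}$ is a lattice isomorphism from the NT-families onto:
\begin{enumerate}
\item the induced ideals of $\NT_X$, and those of $\T_\la(X)$;
\item the gauge-invariant ideals of $\T_\la(X)$, if $G$ is exact;
\item the gauge-invariant ideals of $\NT_X$, if $G$ is amenable.
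\end{enumerate}
\end{theorem}

\begin{proof}
Both maps are well defined by Propositions \ref{P:LJ} and \ref{P:JL}, and they preserve inclusions. Proposition \ref{P:JL} gives $L^{J^L}=L$.

Let $J$ be invariant and let $b\in C_D$ for a finite set $D\subseteq P$. By Lemma \ref{L:window}, all sufficiently large windows contain $\{pP\mid p\in D\}$. Hence $\|b\|_{L^J}=\|b+J\|$ by Theorem \ref{T:norm}. Such elements $b$ are dense in $B=B_P$, so $J^{L^J}=J$. Items (i)--(iii) follow from Subsection \ref{Ss:ind}.
\end{proof}

For a $*$-representation $\Phi$ of $\NT_X$, put $L^\Phi_S:=\{a\in A\mid\Phi(\pi(a))\in\Phi(B_S)\}$. This is the family of $B\cap\ker\Phi$. Put also $\NO(L,X):=\NT_X/\sca{J^L}$.

\begin{corollary}[Gauge-Invariant Uniqueness Theorem]\label{C:giut}
Let $L$ be an NT-family and let $\Phi$ be a $*$-representation of $\NT_X$.
\begin{enumerate}
\item $\Phi$ factors through $\NO(L,X)$ if and only if $L\subseteq L^\Phi$. The resulting map is faithful on the core if and only if $L=L^\Phi$.
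\item If $G$ is amenable, then $\ker\Phi=\sca{J^L}$ if and only if $\ker\Phi$ is gauge-invariant and $L=L^\Phi$.
\item The ideal $\sca{J^L}$ is generated by the elements $\pi(a)-c$, where $F\subseteq\Ga\setminus\{e\}$ is finite, $a\in L_{FP}$, $c\in C_F$ and $\|\pi(a)-c\|_{L,\{sP\mid s\in F\}}=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Items (i) and (ii) restate Theorem \ref{T:main}. The elements in (iii) lie in $J^L$. For each $a\in L_{FP}$ a suitable $c$ exists, by Lemma \ref{L:unit} and by Theorem \ref{T:norm} for the window $\{P\}\cup\{sP\mid s\in F\}$. Hence the invariant ideal $J\subseteq J^L$ that they generate satisfies $L\subseteq L^J$, and so $J=J^L$.
\end{proof}

\subsection{Lattice operations}

The next formula for the join uses only the two given families. The formula in \cite[Theorem E]{DeK23} also needs the intersection of $A$ with the sum of the two ideals.

\begin{proposition}\label{P:lattice}
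Let $L$ and $L'$ be NT-families and let $S\in\S$. Then $(L\wedge L')_S=L_S\cap L'_S$, and $(L\vee L')_S$ is the closed span of the ideals
\[
N_\E:=\bigcap_{r\notin S}X_r^{-1}\big(L_{\E(r)}+L'_{\E(r)}\big),
\]
where $\E$ runs over the windows containing $S$.
\end{proposition}

\begin{proof}
Put $J=J^L$ and $J'=J^{L'}$. The meet formula follows from $(J\cap J')+B_S=(J+B_S)\cap(J'+B_S)$. Lemma \ref{L:glue}(iii), applied to $L\vee L'$, gives $N_\E\subseteq(L\vee L')_S$.

Conversely, let $\pi(a)=b+b'+c$ with $b\in J$, $b'\in J'$ and $c\in B_S$. Then $\phi_r(a)=b_r+b'_r$ for $r\notin S$, and so
\[
\|a+N_\E\|=\sup_{r\notin S}\|\phi_r(a)\|_{L_{\E(r)}+L'_{\E(r)}}\leq\|b\|_{L,\E}+\|b'\|_{L',\E}.
\]
The right hand side tends to $0$ as $\E$ grows.
\end{proof}

\subsection{The boundary quotient}

For a right ideal $S$ put $N_S:=\bigcap_{p\in S}\ker\phi_p$, so that $N_\mt=A$ and $N_P=\{0\}$. Write $I^\perp$ for the annihilator of an ideal $I$, and put
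\[
M_S:=\bigcap_{r\in P}X_r^{-1}(N_{r^{-1}S}^\perp).
\]

\begin{proposition}\label{P:boundary}
Let $P$ be finitely aligned. Then $M$ is a T-family, and $J^M$ is the largest invariant ideal of $B$ that meets $\pi(A)$ trivially. Its NT-family $\I$ is given, for finite $F\subseteq\Ga\setminus\{e\}$, by
\[
\I_{FP}=\{a\in M_{FP}\mid a\text{ is $F$-compact modulo }M\}.
\]
\end{proposition}

\begin{proof}
Clearly $M_P=A$, $M_\mt=\{0\}$ and $M_S\subseteq M_{S\cup sP}\cap X_s^{-1}(M_{s^{-1}S})$. Let $a$ belong to the last intersection. Fix $r\in P$ and $a'\in\sca{X_r,aX_r}$, and put $S'=r^{-1}S$ and $T=r^{-1}(sP)$. Then $a'\in N_{S'\cup T}^\perp$, and $a'\in X_q^{-1}(N_{q^{-1}S'}^\perp)$ for all $q\in T$.

Let $a''\in N_{S'}$. By \eqref{eq:comp} we have $a''\in X_q^{-1}(N_{q^{-1}S'})$, so $a'a''\in\ker\phi_q$ for all $q\in T$. Thus $a'a''\in N_{S'\cup T}\cap N_{S'\cup T}^\perp=\{0\}$. Hence $a'\in N_{S'}^\perp$, and $a\in M_S$. This proves (T1), and (T2) follows.

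By Proposition \ref{P:JL}, the family of $J^M$ is as stated and $J^M\cap\pi(A)=\{0\}$. Let $L$ be any NT-family with $L_\mt=\{0\}$. Lemma \ref{L:glue}(ii) with $S=\mt$ gives $L_T\cap N_T=\{0\}$, so $L_T\subseteq N_T^\perp$ for all $T\in\S$. Then $L\subseteq M$ by Lemma \ref{L:glue}(i), and $J^L\subseteq J^M$.
\end{proof}

\section{Applications}\label{S:app}

\subsection{Product systems over $\bZ_+^d$}

The set $\Ga=\{\un0,\un1,\dots,\un d\}$ is admissible in $\bZ_+^d$. Write $\un n\perp F$ if $n_i=0$ for all $i\in F$. The proper members of $\S$ are the right ideals $S_F:=\{\un n\mid\un n\not\perp F\}$ for $F\subseteq[d]$, and we abbreviate $L_{S_F}$ to $L_F$.

\begin{theorem}\label{T:Zd}
Let $X$ be a compactly aligned product system over $\bZ_+^d$. The map
\[
\fJ\mapsto\Big\{\pi^{-1}\Big(\fJ+\sum_{\un0\neq\un n\leq\un1_F}K_{\un n}\Big)\Big\}_{F\subseteq[d]}
\]
is a lattice isomorphism from the gauge-invariant ideals of $\NT_X$ onto the tuples $\{L_F\}_{F\subseteq[d]}$ of ideals of $A$ such that:
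\begin{enumerate}
\item $L_F=L_{F\cup\{i\}}\cap X_{\un i}^{-1}(L_F)$ whenever $i\notin F$;
\item $[\phi_{\un1_D}(L_{F\cup D})]_{L_F}\subseteq[\K_D]_{L_F}$ whenever $D\neq\mt$ and $D\cap F=\mt$.
\end{enumerate}
Meets are intersections, and
\[
(L\vee L')_F=\Big[\bigcup_{m\geq1}\ \bigcap_{\un n\perp F}X_{\un n}^{-1}\big(L_{\{i\mid n_i<m\}}+L'_{\{i\mid n_i<m\}}\big)\Big].
\]
\end{theorem}

\begin{proof}
We have $\un n^{-1}S_F=S_F$ if $\un n\perp F$, and $\un n^{-1}S_F=\bZ_+^d$ otherwise. So (T1) is (i). By Nica-covariance, the C*-algebra generated by the $K_{\un i}$ with $i\in D$ is $\sum_{\un0\neq\un n\leq\un1_D}K_{\un n}$; this sum is closed by \cite{CLSV11}. Hence Lemma \ref{L:local} shows that (T3) is (ii). The first claim now follows from Theorem \ref{T:main} and Lemma \ref{L:unit}.

For the join, consider the windows $\E_m=\{S_F\}\cup\{k\un i+\bZ_+^d\mid i\in[d],\ k\leq m\}$. They satisfy $\E_m(\un n)=S_{\{i\mid n_i<m\}}$. Every right ideal of $\bZ_+^d$ is finitely generated. So for any window $\E$ there is $m$ with $\E(\un n)\subseteq\E_m(\un n)$ for all $\un n$, and Proposition \ref{P:lattice} applies.
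\end{proof}

The Cuntz-Nica-Pimsner algebra $\NO_X$ is the quotient of $\NT_X$ by the largest gauge-invariant ideal that meets $A$ trivially \cite{CLSV11,SY10}. Proposition \ref{P:boundary} therefore extends the description of $\NO_X$ in \cite{DK21} to all compactly aligned systems.

\begin{corollary}
Let $X$ be a compactly aligned product system over $\bZ_+^d$. Put $M_F=\bigcap_{\un n\perp F}X_{\un n}^{-1}((\bigcap_{i\in F}\ker\phi_{\un i})^\perp)$, so that $M_\mt=\{0\}$, and put
\[
\I_F=\{a\in M_F\mid[\phi_{\un1_D}(a)]_{M_{F\setminus D}}\in[\K_D]_{M_{F\setminus D}}\text{ for all }\mt\neq D\subseteq F\}.
\]
Then $\NO_X=\NO(\I,X)$. Its gauge-invariant ideals correspond to the tuples of Theorem \ref{T:Zd} that contain $\I$.
\end{corollary}

\begin{remark}
For $d=1$ the tuples of Theorem \ref{T:Zd} are Katsura's T-pairs, and for proper $X$ they are Bilich's T-families. For strong compactly aligned $X$, the map of Theorem \ref{T:Zd} is that of \cite[Theorem D]{DeK23}, so our tuples are the NT-$2^d$-tuples of that paper. In this case (ii) can be replaced by
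\[
[\phi_{\un i}(L_{[d]})]_{L_\mt}\subseteq\K(X_{\un i}/X_{\un i}L_\mt)\quad\text{for all }i\in[d].
\]
Indeed, this condition is part of the definition of an NT-$2^d$-tuple. Conversely, assume it together with (i), and let $a\in L_{F\cup D}$ and $i\in D$. Choose $k\in\K(X_{\un i})$ with $\|\phi_{\un i}(a)-k\|_{L_\mt}=0$. The computation \eqref{eq:propagate} gives $\|\phi_{\un1_D}(a)-\iota_{\un i}^{\un1_D}(k)\|_{L_\mt}=0$, and $L_\mt\subseteq L_F$. This extends \cite[Theorem A]{Des26} beyond proper systems.
\end{remark}

\subsection{Higher-rank graphs}

Let $\La$ be a finitely aligned $k$-graph, with the conventions of \cite{RSY04}. Edges in $\La^{\un i}$ are said to have colour $i$. The associated product system $X(\La)$ has coefficients in $c_0(\La^{\un0})$. It is compactly aligned, and $\NT_{X(\La)}$ is the Toeplitz algebra $\T\ca(\La)$ \cite{RS05}.

\begin{corollary}\label{C:graph}
The gauge-invariant ideals of $\T\ca(\La)$ form a lattice isomorphic to that of the tuples $\{H_F\}_{F\subseteq[k]}$ of sets of vertices such that:
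\begin{enumerate}
\item $H_F=\{v\in H_{F\cup\{i\}}\mid s(v\La^{\un i})\subseteq H_F\}$ whenever $i\notin F$;
\item if $D\neq\mt$, $D\cap F=\mt$ and $v\in H_{F\cup D}$, then there is a finite set $E$ of edges with colours in $D$ such that every $\mu\in v\La^{\un1_D}$ with $s(\mu)\notin H_F$ begins with an edge in $E$.
\end{enumerate}
The gauge-invariant ideals of $\ca(\La)$ correspond to those tuples in which each $H_F$ contains every vertex that admits a finite exhaustive set of edges with colours in $F$.
\end{corollary}

\begin{proof}
Identify ideals of $c_0(\La^{\un0})$ with sets of vertices. Then item (i) is item (i) of Theorem \ref{T:Zd}. For a finite set $E$ of edges with colours in $D$, let $u_E$ be the supremum of the commuting range projections of these edges. The $u_E$ form an approximate unit of $\ca(K_{\un i}\mid i\in D)$. Hence $[\phi_{\un1_D}(\delta_v)]_{L_F}\in[\K_D]_{L_F}$ if and only if the projections $[(\pi(\delta_v)(1-u_E))_{\un1_D}]_{L_F}$ tend to zero. This happens if and only if one of them is zero, which is item (ii).

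Let $\{T_\mu\}$ be the universal Cuntz-Krieger family. By the same argument, $v$ belongs to the $F$-entry of the tuple of $\ker(\T\ca(\La)\to\ca(\La))$ if and only if $T_v\prod_{\alpha\in E}(T_v-T_\alpha T_\alpha^*)=0$ for some finite set $E\subseteq v\La$ of edges with colours in $F$. The product vanishes if $E$ is exhaustive. Otherwise it dominates a non-zero projection $T_\mu T_\mu^*$, where $\mu\in v\La$ has no common extension with any member of $E$.
\end{proof}

\begin{example}\label{E:graphs}
We give two finitely aligned $2$-graphs. Edges called $\alpha$ have colour $1$, edges called $\beta$ have colour $2$, and vertices are distinct unless the stated relations force them to agree.

(a) Let $v$ receive edges $\alpha$ and $\beta_n$ for $n\geq1$, with squares $\alpha\beta_n'=\beta_n\alpha_n'$. The set $\{\alpha\}$ is exhaustive, so the tuple of $\ca(\La)$ has $H_\mt=\mt$ and $v\in H_{\{1\}}$. However, $\phi_{\un2}(\delta_v)$ is not compact. So the compactness requirement in the definition of \cite{DeK23} fails for general compactly aligned systems.

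(b) Let $v$ receive edges $\alpha_n$ and $\beta_n$ for $n\geq0$, with squares $\alpha_n\beta'_n=\beta_n\alpha'_n$ for $n\geq1$ only. Put
\begin{gather*}
H_\mt=\mt,\qquad H_{\{1\}}=\{s(\beta_n)\mid n\geq1\},\qquad H_{\{2\}}=\{s(\alpha_n)\mid n\geq1\},\\
H_{\{1,2\}}=\{v\}\cup H_{\{1\}}\cup H_{\{2\}}.
\end{gather*}
Then (i) holds, and (ii) holds when $|D|=1$. For $F=\mt$ and $D=\{1,2\}$ it fails at $v$. So it is not enough to ask that each $(L_F,L_{F\cup\{i\}})$ be a T-pair of $X_{\un i}$.
\end{example}

\subsection{Artin monoids}

A finitely generated Artin monoid is right LCM \cite{BS72} and embeds in its Artin group \cite{Par02}. By a theorem of Dehornoy, Dyer and Hohlweg \cite{DDH15}, it has a finite Garside family. This is a finite set $\Ga$ that contains $e$ and the standard generators, and is closed under right LCMs and right divisors.

\begin{corollary}\label{C:artin}
Let $P$ be a finitely generated Artin monoid with finite Garside family $\Ga$, and let $X$ be a compactly aligned product system over $P$. The induced ideals of $\NT_X$ are parametrised by NT-families with at most $2^{|\Ga|}$ members. If $X$ is proper, these are exactly the solutions of the finitely many equations \textup{(T1)}.
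\end{corollary}

\begin{proof}
For $s,s'\in\Ga$, the right ideal $s^{-1}(s'P)$ is either empty or generated by a right divisor of the right LCM of $s$ and $s'$. So $\Ga$ is admissible, and Theorem \ref{T:main} applies.
\end{proof}

For a right-angled Artin monoid with generating set $V$, the set $\{e\}\cup V$ is already admissible. The equations become
\[
L_F=L_{F\cup\{s\}}\cap X_s^{-1}(L_{F\cap\operatorname{lk}(s)})\quad\text{for }F\subseteq V,\ s\in V\setminus F,
\]
where $\operatorname{lk}(s)$ is the set of other generators that commute with $s$.

\section{Necessity of the hypotheses}\label{S:sharp}

\subsection{Skew products}

Let $X$ be an arbitrary product system over $P$. Now $B_S$ need not be an ideal of $B$. We write $\sca{B_S}$ for the ideal of $B$ that it generates, and put $L^J_S:=\pi^{-1}(J+\sca{B_S})$ for every right ideal $S$. We call $X$ \emph{separating} if $J\mapsto L^J$ is injective on the invariant ideals of $B$. By Theorem \ref{T:main}, compactly aligned systems are separating.

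Let $\{e_{g,h}\}$ be the matrix units of $\ell^2(G)$. The \emph{skew product} of $X$ is the product system with fibres
\[
\widetilde X_p:=[t_p(X_p)\otimes e_{g,gp}\mid g\in G]\subseteq\T\otimes\K(\ell^2(G))
\]
and with the operations of the ambient C*-algebra. Its coefficient algebra is $c_0(G,A)$. Its Fock module is the $c_0$-sum, over $h\in G$, of the modules $\bigoplus_rX_r\otimes\delta_{hr^{-1}}$. These modules form an orthogonal decomposition of $\F X\otimes\ell^2(G)$, and on each of them the creation operators act as written above. Hence the Fock algebra of $\widetilde X$ is the C*-algebra generated by the $\widetilde X_p$. Its spectral subspace of degree $h$ is $[\T_h\otimes e_{g,gh}\mid g\in G]$, its core is $c_0(G,B)$, and $\widetilde K_p=c_0(G,K_p)$. In particular, $\widetilde X$ is compactly aligned if $X$ is.

\begin{lemma}\label{L:skew}
If $\widetilde X$ is separating, then $K_pK_q\subseteq\sca{B_{pP\cap qP}}$ for all $p,q\in P$.
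\end{lemma}

\begin{proof}
For an ideal $I$ of $B$, put $I_g:=[\T_g^*I\T_g]$. Then $\widetilde I:=\bigoplus_gI_g$ is an invariant ideal of $c_0(G,B)$, and $I_e=I$. Let $R=pP\cap qP$ and consider the ideals
\[
I:=\sca{B_R}\subseteq I':=\{b\in B\mid b_r=0\text{ for all }r\notin R\}.
\]
Since $K_pK_q\subseteq I'$, it suffices to show that $\widetilde I$ and $\widetilde{I'}$ have the same family.

Put $A_g:=[\sca{X_g,X_g}]$ for $g\in R$, and $A_g:=\{0\}$ for $g\in G\setminus R$. For $g\in R$ we have $\pi(A_g)=[t_g(X_g)^*K_gt_g(X_g)]$. Thus $\pi(A_g)\subseteq I_g$ for all $g\in G$.

Conversely, let $S\neq P$ be a right ideal and suppose that $\pi(a)\in I'_g+\sca{B_S}$. Elements of $\sca{B_S}$ vanish on $X_e$. Elements of $\T_g$ map $X_e$ into $X_g$ if $g\in P$, and to zero otherwise. Therefore
\[
\sca{X_e,aX_e}\subseteq[\sca{\T_gX_e,I'\T_gX_e}]\subseteq A_g,
\]
and so $a\in A_g$. Thus both families equal $\bigoplus_gA_g$ at every $S\neq P$. They also agree at $P$.
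\end{proof}

\begin{theorem}\label{T:converse}
Let $P$ be a unital subsemigroup of a discrete group.
\begin{enumerate}
\item If $P$ is finitely aligned, then a product system $X$ over $P$ is compactly aligned if and only if $\widetilde X$ is separating.
\item Every proper product system over $P$ is separating if and only if $P$ is finitely aligned.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows from Theorem \ref{T:main}, Lemma \ref{L:skew} and Proposition \ref{P:fa}. If $P$ is finitely aligned, then proper systems are compactly aligned and hence separating.

For the converse in (ii), take $X_p=\bC$ for all $p$. Then $\widetilde X$ is proper, $B\subseteq\ell^\infty(P)$, and $K_r$ is spanned by the indicator function of $rP$. By Lemma \ref{L:skew}, the indicator function of $pP\cap qP$ is at distance less than $1$ from a function supported on $r_1P\cup\dots\cup r_nP$, for some $r_j\in pP\cap qP$. So $pP\cap qP$ equals this union.
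\end{proof}

\subsection{Product systems of Hilbert spaces}

Theorem \ref{T:converse} concerns the particular map $J\mapsto L^J$. We finish by ruling out every other parametrisation of the same kind. A related failure, that of exactness of the Fock algebra in the absence of compact alignment, is exhibited in \cite{KP26}.

\begin{theorem}\label{T:many}
For every infinite cardinal $\kappa$ there is a product system of Hilbert spaces of dimension at most $\kappa$ over $\bZ_+^2$ whose Fock algebra has at least $2^\kappa$ gauge-invariant ideals.
\end{theorem}

\begin{proof}
Let $\Omega$ be a set of cardinality $\kappa$ with a distinguished point $0$. Choose pairwise disjoint infinite subsets $\Omega_i\subseteq\Omega$ for $i\in\Omega\setminus\{0\}$, and put $\Omega_0=\mt$. Let $\omega(i,j)=-1$ if $j\in\Omega_i$, and $\omega(i,j)=1$ otherwise.

Let $X_{(1,0)}$ and $X_{(0,1)}$ be Hilbert spaces with orthonormal bases $\{\alpha_i\}_{i\in\Omega}$ and $\{\beta_i\}_{i\in\Omega}$. Any unitary $X_{(0,1)}\otimes X_{(1,0)}\to X_{(1,0)}\otimes X_{(0,1)}$ determines a product system over $\bZ_+^2$ \cite{FS02}. We take the one with
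\[
\beta_i\alpha_j=\omega(i,j)\,\alpha_i\beta_j.
\]
Then $X_{(m,n)}$ has an orthonormal basis indexed by the strings in $\Omega^{m+n}$, and multiplication is concatenation up to sign.

Let $Q_{\un n}$ be the projection onto $\bigoplus_{\un m\geq\un n}X_{\un m}$. The operator $V_i:=t(\alpha_i)^*t(\beta_i)$ sends $\alpha_j\zeta$ to $\omega(i,j)\beta_j\zeta$ and vanishes on every $X_{(0,n)}$. Hence $V_0^*V_0=Q_{(1,0)}$ and $V_0V_0^*=Q_{(0,1)}$. Likewise $W:=t(\alpha_0\alpha_0)^*t(\beta_0\beta_0)$ sends $\alpha_j\alpha_k\zeta$ to $\pm\beta_j\beta_k\zeta$, and $W^*W=Q_{(2,0)}$. So $B$ contains the projection
\[
Q:=(Q_{(1,0)}-Q_{(2,0)})(1-Q_{(0,1)})
\]
onto $X_{(1,0)}=\ell^2(\Omega)$. It also contains the projections $\chi_i:=\frac12Q(1-V_0^*V_i)Q$ onto $\ell^2(\Omega_i)$.

We claim that $Q\T Q\subseteq\ell^\infty(\Omega)+\K(\ell^2(\Omega))$. It suffices to consider $QwQ$, where $w$ is a neutral word in the $t(\alpha_i)$, the $t(\beta_i)$ and their adjoints, with $(1,0)\in\dom w$. Up to sign, each letter of $w$ acts on a string by adding or deleting a leftmost symbol, or it gives zero. If the length of the string never drops to $0$, then the original symbol survives, and $QwQ$ is diagonal. Otherwise $QwQ$ factors through $X_{\un0}=\bC$ and has rank at most one. This proves the claim.

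Thus the image of $Q\T Q$ in the Calkin algebra is commutative. The images of the $\chi_i$, for $i\neq0$, are non-zero and mutually orthogonal. For $Z\subseteq\Omega\setminus\{0\}$, let $\fJ_Z$ be the ideal of $\T$ generated by $\{\chi_i\mid i\in Z\}$. It is gauge-invariant, and $Q\fJ_ZQ$ is the ideal of $Q\T Q$ with the same generators. For $j\notin Z\cup\{0\}$, the image of $\chi_j$ in the Calkin algebra annihilates that of $Q\fJ_ZQ$, so $\chi_j\notin\fJ_Z$. Hence the ideals $\fJ_Z$ are distinct.
\end{proof}

\end{document}
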